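\documentclass[aps,prd,nofootinbib,notitlepage,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\dd{\mathrm{d}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Vz}{V_{,\zeta}}

\begin{document}

\title{Vector wormholes that are stable under spherical and axial perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A self-interacting one-form $\mathbf B$, minimally coupled to Einstein gravity, can hold a wormhole open, but only by carrying a ghost mode. We show that the ghost need not destabilize the throat. For every potential in a class that switches on above a threshold value of $-B^2$, we construct geodesically complete wormholes of any radius, with two Reissner--Nordstr\"om ends of positive mass. If the threshold exceeds an explicit value, no other matter is needed. Otherwise an ordinary Maxwell field suffices. The total energy density is positive everywhere, and the null energy condition is violated only in a thin layer, by an arbitrarily small amount. We prove linear stability under spherical perturbations, including those that change the throat radius, and under axial perturbations of every multipole, by exhibiting conserved positive energies. Nonspherical polar perturbations remain open. Finally, for every conformal coupling of matter to $\mathbf B$, we obtain wormholes whose matter has nonzero trace and finite mass, and strictly obeys all four energy conditions everywhere.
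\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A traversable wormhole joins two regions of spacetime through a throat of minimal area. In General Relativity (GR), the flaring-out of the throat requires a source that violates the null energy condition (NEC) \cite{MT}. One may then try to assign this violation to a single fundamental field and keep all other matter ordinary. Differential forms have been used for this purpose, starting with three-forms \cite{BL,BCCLY}.

Ganiyeva, Barros, de la Cruz-Dombriz and Lobo \cite{GBCL} considered a one-form with a potential $V(B^2)$. They prescribed the metric and the field, solved for $V$, and assigned the remaining stress to an anisotropic fluid. For one choice of parameters, their Case VI, this fluid obeys all the energy conditions. Their formulas then give a density falling off as $r^{-2.02}$, so its total mass is infinite. When the fluid was conformally coupled to the vector, it always violated the NEC far from the throat. They also showed that a ghost mode is unavoidable, and left stability as an open problem.

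Stability is indeed the main difficulty. Self-interacting vectors are prone to ghost instabilities and to loss of hyperbolicity \cite{EPU,Clough,CR}, and wormholes supported by a massless ghost scalar have growing spherical modes, with or without charge \cite{GGS1,GGS2}. Charged thin shells can be radially stable \cite{ER}, but they have no internal radial modes. Among smooth solutions of GR, the result closest to ours is due to Bronnikov, Lipatova, Novikov and Shatskiy \cite{BLNS}. They excluded growing spherical and axial modes for the Ellis metric sourced by a magnetic field and a phantom fluid. Their sound speed is a prescribed function of position, which vanishes at the throat and is not derived from an action. More recently, Bronnikov and Ibadov \cite{BI} found numerically that a trapped-ghost scalar wormhole has no regular growing spherical mode, since the growing modes of adjacent regions do not match. We know of no stability proof for vector wormholes.

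In this work the potential is fixed first, as any member of the class defined in Sec.~\ref{sec:action}. We establish three results.
\begin{enumerate}
\item There are complete, asymptotically flat wormholes of every throat radius, with positive masses and positive energy density. They contain either no matter at all or only an ordinary Maxwell field.
\item These wormholes are linearly stable under spherical and axial perturbations. The sound speed follows from the action and is positive and subluminal at the throat.
\item For every conformal coupling there are wormholes with interacting matter of finite mass that strictly obeys all the energy conditions. The violation found in Ref.~\cite{GBCL} is therefore a feature of the ansatz used there.
\end{enumerate}
The idea of opening a long $\mathrm{AdS}_2\times S^2$ throat with a little negative energy is taken from Maldacena, Milekhin and Popov \cite{MMP}, whose source is a Casimir energy. That NEC violations can be made arbitrarily small goes back to Ref.~\cite{VKD}. Our contribution is to realize such a throat with a classical vector field and to control its dynamics.

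Section~\ref{sec:theory} sets out the theory, and Sec.~\ref{sec:solutions} constructs the wormholes. Their stability is proved in Sec.~\ref{sec:stability}. Conformal couplings are treated in Sec.~\ref{sec:couple}, and we conclude in Sec.~\ref{sec:conclusions}. We use units with $c=8\pi G=1$.

\section{Theory and framework}\label{sec:theory}

\subsection{Action}\label{sec:action}

The theory is that of Ref.~\cite{GBCL},
\be\label{action}
\mathcal S=\int\dd^4x\sqrt{-g}\left[\frac R2-\frac14F^2-V(B^2)\right]+\mathcal S_m\!\left[\Omega^2(B^2)\,g_{\mu\nu}\right],
\ee
where $\mathbf F=\dd\mathbf B$ and the conformal factor $\Omega$ is smooth and positive. In the absence of coupling,
\be\label{fieldeq}
\nabla_\alpha F^{\alpha\mu}=2\frac{\partial V}{\partial B^2}B^\mu,\qquad
T^{(B)}_{\mu\nu}=F_\mu{}^\alpha F_{\nu\alpha}+2\frac{\partial V}{\partial B^2}B_\mu B_\nu-g_{\mu\nu}\left(\frac{F^2}{4}+V\right).
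\ee

For timelike $\mathbf B$ we write $B^2=-\zeta^2$. We call $V$ a \emph{threshold potential} if it is of class $C^2$ and there is a $\zeta_s>0$ such that:
\begin{itemize}
\item[(i)] $V=0$ for $B^2\geqslant-\zeta_s^2$;
\item[(ii)] on some interval just above $\zeta=\zeta_s$, $V$ is smooth, $\Vz>0$, and $\ln\Vz$ is concave.
\end{itemize}
Examples, with $X=-B^2-\zeta_s^2>0$ and $V_0>0$, are $V=V_0X^n$ for any $n>2$, and the $C^\infty$ potential $V=V_0e^{-1/X}$.

Below the threshold, $\mathbf B$ is a Maxwell field, and its perturbations are counted modulo gauge transformations. Above it, $\partial V/\partial B^2<0$, which is the ghost condition of Ref.~\cite{GBCL}. The terms of $T^{(B)}_{\mu\nu}$ that involve $V$ describe a perfect fluid with pressure $-V$ and density $V-\zeta\Vz$. Its squared sound speed is
\be\label{cs}
c_s^2=\frac{\Vz}{\zeta V_{,\zeta\zeta}} .
\ee
The function $\ln\Vz$ is concave and tends to $-\infty$ at the threshold, so its slope tends to $+\infty$ there. Hence $c_s^2$ is positive just above the threshold and tends to zero as $\zeta\to\zeta_s$.

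\subsection{Wormhole metric and matter distribution}

To cover both sides of the throat we use the proper radial distance $x$,
\be\label{metric}
\dd s^2=-N^2\dd t^2+\dd x^2+r^2(\dd\theta^2+\sin^2\theta\,\dd\phi^2),\qquad \mathbf B=N\zeta\,\dd t ,
\ee
where $N$, $r$ and $\zeta$ depend on $x$. A prime denotes $\dd/\dd x$, and we define
\be
a=\frac{N'}{N},\qquad h=\frac{r'}{r},\qquad E=\frac{(N\zeta)'}{N}.
\ee

Until Sec.~\ref{sec:couple}, the matter is an ordinary source-free Maxwell field, distinct from $\mathbf B$, with radial electric field $E_m=q_m/r^2$. We allow $q_m=0$. Its density, radial tension and tangential pressure are $\rho_m=\tau_m=p_m=E_m^2/2$, so it obeys all the energy conditions. Its action is conformally invariant, so $\Omega$ drops out of both the background and the perturbations.

With $W=(E^2+E_m^2)/2$, the total density, tension and pressure are
\be\label{stress}
\rho=W+V-\zeta\Vz,\qquad \tau=W+V,\qquad p=W-V .
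\ee
The field equations become
\begin{align}
\zeta'&=E-a\zeta,\label{e1}\\
E'&=-2hE-\Vz,\label{e2}\\
h'&=h(a-h)+\tfrac12\zeta\Vz,\label{e3}\\
a'&=-a^2-2ah+W-V-\tfrac12\zeta\Vz,\label{e4}\\
0&=2ah+h^2-r^{-2}+W+V .\label{e5}
\end{align}
The right-hand side $\mathcal C$ of the constraint \eqref{e5} satisfies $\mathcal C'=-2h\mathcal C$ by the other equations, so it need only vanish at one point. We shall often use
\be\label{s}
s=\frac{r'}{N},\qquad s'=\frac{r\zeta\Vz}{2N},
\ee
where the second relation is Eq.~\eqref{e3}.

\section{Wormhole solutions}\label{sec:solutions}

Fix a threshold potential, a throat radius $r_0>0$, and a number $\kappa\in[0,1]$ such that
\be\label{omega0}
\omega_0^2\equiv\frac1{r_0^2}\left(1-\frac{2\kappa}{\zeta_s^2}\right)>0 .
\ee
The parameter $\kappa$ is the share of $W$ carried by $\mathbf B$ at the throat. Small values are allowed for every threshold. The value $\kappa=1$, for which there is no matter, is allowed whenever $\zeta_s^2>2$.

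For small $\delta>0$, let $\tau_0=r_0^{-2}-V|_{\zeta=\zeta_s+\delta}$, and impose at $x=0$
\be\label{data}
r=r_0,\quad h=0,\quad N=1,\quad \zeta=\zeta_s+\delta,\quad E=\sqrt{2\kappa\tau_0},\quad E_m=\sqrt{2(1-\kappa)\tau_0},\quad a=\frac E\zeta .
\ee
These data satisfy Eq.~\eqref{e5} and give $\zeta'(0)=0$. We show that they generate a wormhole for all sufficiently small $\delta$.

\subsection{The throat}

At $\delta=0$, Eqs.~\eqref{e1}--\eqref{e4} give
\be
\zeta''(0)=-\zeta_s\left[W-a^2\right]_{x=0}=-\zeta_s\omega_0^2<0 .
\ee
The equations have $C^1$ right-hand sides, so the solution depends continuously on $\delta$. Thus, on a fixed neighborhood of $x=0$ and for all small $\delta$,
\be\label{concave}
\zeta''\leqslant-b_0,\qquad b_0=\tfrac12\zeta_s\omega_0^2 .
\ee
In this neighborhood $\zeta$ exceeds $\zeta_s$ exactly on an interval $I=(x_-,x_+)$ containing $0$, which we call the layer. Its endpoints satisfy $|x_\pm|\leqslant\sqrt{2\delta/b_0}$, and $\zeta$ crosses the threshold there with nonzero slope.

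By Eq.~\eqref{s}, $s$ increases strictly across $I$. Since $s(0)=0$, its boundary values satisfy $s_-<0<s_+$. Moreover $r''(0)=r_0\zeta\Vz/2>0$, which is the flaring-out condition. As $\delta\to0$, uniformly on $I$,
\be\label{limits}
N\to1,\quad r\to r_0,\quad \zeta\to\zeta_s,\quad W\to r_0^{-2},\quad E^2\to\frac{2\kappa}{r_0^2},\quad W-a^2\to\omega_0^2,\quad s,\,\Vz,\,c_s\to0 .
\ee

\subsection{The exterior regions}

We continue the solution beyond $x_\pm$ with $V=0$, and check afterwards that $|\zeta|<\zeta_s$ there. On each side $s=s_\pm$ and $q=r^2E$ are constant, and $W=Q^2/r^4$ with $Q^2=(q^2+q_m^2)/2$. Since $r'=s_\pm N$, we have $r''=ar'$. Equation~\eqref{e5} then integrates to the Reissner--Nordstr\"om form
\be\label{RN}
r'^2=s_\pm^2N^2=f(r)\equiv1-\frac{2M}{r}+\frac{Q^2}{r^2}.
\ee
The constants $M$ and $Q$ may differ on the two sides. Evaluating Eq.~\eqref{RN} at $x_\pm$ shows that both tend to $r_0$ as $\delta\to0$. In particular, the masses are positive.

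To exclude horizons, regard $f$ as a quadratic polynomial in $1/r$. Its derivative with respect to $1/r$ is $-2r^2ar'$, so its discriminant gives
\be\label{over}
Q^2-M^2=r^4r'^2\,(W-a^2).
\ee
At $x_\pm$ the right-hand side is positive by Eq.~\eqref{limits}. Hence $f$ has a positive lower bound, $r$ increases to infinity on both sides, and $N\to1/|s_\pm|$.

It remains to bound $\zeta$. From $(N\zeta)'=NE$ we obtain $\zeta=(\text{const}\mp q/r)/\sqrt f$. Define $\vartheta\in(-\pi/2,\pi/2)$ by
\be
\frac Qr-\frac MQ=\sqrt{1-\frac{M^2}{Q^2}}\;\tan\vartheta .
\ee
The exterior, including $r=\infty$, corresponds to a compact interval of $\vartheta$, on which
\be\label{sinus}
\zeta=C_1\cos\vartheta+C_2\sin\vartheta,\qquad C_2^2=\frac{q^2}{Q^2}=\frac{E^2}{W}.
\ee
By Eqs.~\eqref{omega0} and \eqref{limits}, $|C_2|<\zeta_s$ for small $\delta$. Since $\zeta=\zeta_s$ at $x_\pm$, it follows that $C_1>0$, and so $\zeta\geqslant-|C_2|>-\zeta_s$. Also, for $C_1>0$ the only critical point of \eqref{sinus} in $(-\pi/2,\pi/2)$ is a maximum. As $\zeta$ decreases outward at $x_\pm$, it keeps decreasing. Thus $|\zeta|<\zeta_s$ throughout both exteriors, including at infinity.

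We have obtained a global solution with one throat and two asymptotically flat ends. It is $C^\infty$ if $V$ is. The spatial metric is complete and $N$ lies between two positive constants, so the spacetime is geodesically complete.

\subsection{Energy conditions}

Outside the layer the total stress is of Maxwell type and obeys all the energy conditions. Inside it, Eqs.~\eqref{stress} and \eqref{limits} give
\be
\rho\to r_0^{-2},\qquad \rho+p\to2r_0^{-2},\qquad \rho-\tau=-\zeta\Vz\to0^- .
\ee
The energy density and the tangential NEC are therefore strictly positive everywhere for small $\delta$. The radial NEC fails only in $I$, and the violation tends to zero relative to $\rho$. Its integral along a radial null geodesic, normalized at the throat, is $-2\int_Is'r^{-1}\dd x$, which also tends to zero. In exchange, the redshift factor $1/|s_\pm|$ between the throat and infinity becomes large.

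\section{Linear stability}\label{sec:stability}

We rescale lengths so that $r_0=1$, which only multiplies $V$ by a constant. A dot denotes $\partial_t$, and $C$ denotes positive constants independent of $\delta$.

\subsection{Spherical perturbations}

By Birkhoff's theorem the exterior regions carry no spherical dynamics. In the layer we use orthogonal coordinates comoving with $\mathbf B$,
\be
\dd s^2=-N^2e^{2\nu}\dd t^2+e^{2\lambda}\dd x^2+r^2e^{2\beta}(\dd\theta^2+\sin^2\theta\,\dd\phi^2),\qquad
\mathbf B=Ne^\nu\zeta\,(1-\Pi)\,\dd t .
\ee
This gauge is regular at the throat and allows its radius to change. Let $\Theta=\lambda+2\beta$ be the relative change of volume. We consider perturbations that are smooth in $I$, with $\beta$, $\Theta$ and their time derivatives bounded up to $x_\pm$ on each finite time interval. This is the usual regularity condition at a stellar surface.

The $tx$ Einstein equation and the $x$ component of the vector equation can be integrated in time. They give
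\be\label{p1}
\beta'+(h-a)\beta=h\lambda,\qquad \Delta E=-2\beta E,\qquad \Delta E_m=-2\beta E_m ,
\ee
where $\Delta$ denotes a perturbation and the last relation expresses conservation of $q_m$. We have set the time-independent integration functions to zero, so that the conserved masses and charges are unchanged. This is automatic for every mode of nonzero frequency, and for the time derivative of any perturbation.

The Gauss law \eqref{e2} now gives $\Delta\Vz=-\Theta\Vz$, that is, $\Pi=c_s^2\Theta$. The definition of $E$ and the $xx$ Einstein equation give, respectively,
\begin{gather}
\nu'=\Pi'+\frac E\zeta\,(\Pi+\Theta-4\beta),\label{p2}\\
-\frac{\ddot\beta}{N^2}+h\nu'+(a+h)\beta'-h(2a+h)\lambda+\frac{\beta}{r^2}=\frac12\zeta\Vz\Pi+2W\beta .\label{p3}
\end{gather}
We eliminate $\nu'$, $\beta'$ and $\lambda$ from Eq.~\eqref{p3} and use Eq.~\eqref{e5}. This yields
\be\label{p4}
h\left(\Pi'+\frac E\zeta\Pi+\frac{\zeta'}{\zeta}\Theta\right)-\frac12\zeta\Vz\Pi=\frac{k\beta+\ddot\beta}{N^2},\qquad
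k\equiv N^2\left(W-V-a^2+4h\frac{\zeta'}{\zeta}\right).
\ee
Introduce
\be
y=\frac{r^3\beta}{N},\qquad P=\frac12N\zeta\Vz\Pi=\frac{N^2s'c_s^2}{r}\,\Theta .
\ee
Since $(\ln\Vz)'=\zeta'/(\zeta c_s^2)$, the bracket in Eq.~\eqref{p4} equals $rP'/(N^2s')$. Equations~\eqref{p1} and \eqref{p4} become
\be\label{puls}
y'=r^2s\,\Theta,\qquad sP'-s'P=s'\,\frac{ky+\ddot y}{r^3},\qquad P(x_\pm)=0 .
\ee
This is the pulsation equation of a charged fluid \cite{Chandra,Glazer}, written in a form that extends across the throat. If $y=0$, then $\beta=\lambda=\nu'=0$ and the perturbation is a reparametrization of $t$.

We need one more identity. Differentiating $k$ with Eqs.~\eqref{e1}--\eqref{e4}, the terms proportional to $\zeta\Vz$ cancel and
\be\label{kprime}
k'=4N^2h\left[a^2-W+(3a-h)\frac{\zeta'}{\zeta}+\left(\frac{\zeta'}{\zeta}\right)'\,\right].
\ee
As $h=Ns/r$, both $k'/s$ and $r'/s$ are bounded on $I$, uniformly in $\delta$. Also $k\to\omega_0^2$ uniformly, by Eq.~\eqref{limits}.

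\subsection{A conserved positive energy}

The usual norm for Eq.~\eqref{puls} is $\int s'y^2/(r^3s^2)\,\dd x$. It diverges if the throat radius changes, so the standard Sturm--Liouville argument does not apply (compare Refs.~\cite{CPS,BI}). We replace it by its Hadamard finite part, which is indefinite. The inequalities we need are elementary cases of those for indefinite inner products \cite{Bognar}, and we derive them directly.

Let $\mathcal D$ be the algebra of smooth functions $v$ on $I$ with $v'/s$ bounded. It contains $1$, $k$, $r^{-3}$, and $y$ with its time derivatives. Define
\be
\varpi=1-\frac{s}{s_\pm}\quad\text{for }\pm x\geqslant0,\qquad \Sigma=\frac1{s_+}+\frac1{|s_-|},\qquad
\mathcal F[v]=-\Sigma\,v(0)+\int_I\varpi\,\frac{v'}{s}\,\dd x .
\ee
Here $0\leqslant\varpi\leqslant1$, and $\Sigma\to\infty$ as $\delta\to0$. For $v\in\mathcal D$ put $\Theta_v=v'/(r^2s)$, and define the symmetric forms
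\be
K(y,v)=\int_Ic_s^2N^2r\,s'\,\Theta_y\Theta_v\,\dd x,\qquad [y,v]=\mathcal F\!\left[\frac{yv}{r^3}\right].
\ee
If $v(0)=0$, then $v=O(x^2)$. An integration by parts on each half of $I$ gives
\be\label{posv}
[v,v]=\int_I\frac{s'v^2}{r^3s^2}\,\dd x\geqslant0\qquad\text{when }v(0)=0 .
\ee

\paragraph*{Weak form of the equation.}
Let $G=(ky+\ddot y)/r^3$ and $J=P'/s'$. Equation~\eqref{puls} reads $sJ=P+G$. Therefore $P(0)=-G(0)$, $J$ is bounded near $x_\pm$, and $sJ'=G'$. For any $v\in\mathcal D$,
\be
(Jv)'=\frac{(Gv)'}{s}+\frac{Pv'}{s}.
\ee
Multiply by $\varpi$ and integrate over $I$. Using $\varpi'=-s'/s_\pm$ and $P(x_\pm)=0$, the left-hand side gives
\be
\int_I\frac{P'v}{s_\pm}\,\dd x=\Sigma\,G(0)v(0)-\int_I\frac{Pv'}{s_\pm}\,\dd x .
\ee
Since $\varpi/s+1/s_\pm=1/s$, we conclude that $K(y,v)+\mathcal F[Gv]=0$.

Now choose $0<\epsilon\leqslant1$, to be fixed below, and set
\be
\mu=k(0)+\epsilon,\qquad g=\frac{k-\mu}{r^3},\qquad \mathcal Q(y,v)=K(y,v)+\mathcal F[g\,yv],\qquad u=\ddot y+\mu y .
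\ee
The weak form becomes
\be\label{weak}
\mathcal Q(y,v)=-[u,v]\qquad\text{for all }v\in\mathcal D .
\ee
Consider
\be\label{H}
H=\mathcal Q(\dot y,\dot y)+\mu\,\mathcal Q(y,y)+[u,u].
\ee
Its derivative is $\dot H=2\mathcal Q(\dot y,u)+2[\dot u,u]$. This vanishes by the time derivative of Eq.~\eqref{weak}, evaluated at $v=u$. Thus $H$ is conserved.

\paragraph*{Positivity of $\mathcal Q$.}
Let $y$ be any element of $\mathcal D$, and write $\Theta=\Theta_y$, $K=K(y,y)$ and $Y=\Sigma\,y(0)^2$. Since $g(0)=-\epsilon$,
\be\label{Qexp}
\mathcal Q(y,y)=K+\epsilon Y+\int_I\varpi\left(\frac{g'}{s}\,y^2+2gr^2y\,\Theta\right)\dd x .
\ee
We estimate the integral over $x>0$, the other half being identical.

For $0\leqslant x<x+\xi<x_+$, Eq.~\eqref{concave} gives $\zeta(x)-\zeta(x+\xi)\geqslant b_0\xi^2/2$. The concavity of $\ln\Vz$ and Eq.~\eqref{cs} then imply
\be
\Vz(x+\xi)\leqslant\Vz(x)\exp\left[-\frac{b_0\,\xi^2}{2\zeta(x)c_s^2(x)}\right].
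\ee
The ratio $s'/\Vz$ is bounded above and below by positive constants. Integration over $\xi$ therefore gives
\be\label{mills}
s_+\varpi(x)=\int_x^{x_+}s'\,\dd x\leqslant C\,c_s(x)\,s'(x).
\ee
Let $Z=\int_0^{x_+}s'y^2\dd x$. We integrate by parts and use Eq.~\eqref{mills}, the bound $|y'|\leqslant Cs_+|\Theta|$, and the Cauchy--Schwarz inequality:
\be
Z=s_+y(0)^2+2s_+\int_0^{x_+}\varpi\,yy'\,\dd x\leqslant s_+^2Y+Cs_+\sqrt{KZ}.
\ee
Hence $Z\leqslant Cs_+^2(K+Y)$. A second use of Eq.~\eqref{mills} gives
\begin{align}
\int_0^{x_+}\varpi\,|y\,\Theta|\,\dd x&\leqslant\frac{C}{s_+}\sqrt{KZ}\leqslant C\left(K+\sqrt{KY}\right),\\
\int_0^{x_+}\varpi\,y^2\,\dd x&\leqslant\frac{C}{s_+}Z\leqslant Cs_+(K+Y).
\end{align}

By Eq.~\eqref{kprime}, $|g'/s|\leqslant C$. Also $|g|\leqslant2\epsilon$ once $\delta$ is small. Equation~\eqref{Qexp} therefore yields
\be
\mathcal Q(y,y)\geqslant K+\epsilon Y-C\epsilon\left(K+\sqrt{KY}\right)-C(s_+-s_-)(K+Y),
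\ee
with $C$ independent of $\epsilon$ and $\delta$. Note that $C\epsilon\sqrt{KY}\leqslant C^2\epsilon K+\epsilon Y/4$. We first fix $\epsilon$ so that $(C+C^2)\epsilon\leqslant1/4$, and then take $\delta$ so small that $C(s_+-s_-)\leqslant\epsilon/4$. The result is
\be\label{coercive}
\mathcal Q(y,y)\geqslant\tfrac12\,(K+\epsilon Y),
\ee
so $\mathcal Q$ is positive definite on $\mathcal D$.

\paragraph*{Positivity of $H$.}
As $\delta\to0$,
\be
\mathcal F[r^{-3}]=-\Sigma+o(1),\qquad \mathcal F[kr^{-3}]=-\Sigma\,k(0)+o(1).
\ee
Thus $D\equiv-[1,1]$ is positive, and
\be
\omega_*^2\equiv\frac{\mathcal F[kr^{-3}]}{\mathcal F[r^{-3}]}=\mu-\frac{\mathcal Q(1,1)}{D}\longrightarrow\omega_0^2>0 .
\ee
Applying Eq.~\eqref{posv} to $u-u(0)$ gives
\be
[u,u]\geqslant2u(0)[u,1]+u(0)^2D\geqslant-\frac{[u,1]^2}{D}.
\ee
By Eq.~\eqref{weak} and the Cauchy--Schwarz inequality for $\mathcal Q$,
\be
[u,1]^2=\mathcal Q(y,1)^2\leqslant\mathcal Q(y,y)\,\mathcal Q(1,1).
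\ee
Substituting into Eq.~\eqref{H}, we arrive at
\be\label{main}
H\geqslant\mathcal Q(\dot y,\dot y)+\omega_*^2\,\mathcal Q(y,y).
\ee

Equations~\eqref{coercive} and \eqref{main} prove spherical stability for all small $\delta$. The change in the throat radius, the weighted $L^2$ norm $\sqrt K$ of the volume change, and the same quantities for $\dot y$ are bounded for all time by the initial value of $H$. This excludes growing modes, whether oscillatory or not, as well as power-law growth.

\subsection{Axial perturbations}

By spherical symmetry it suffices to treat axisymmetric perturbations. We write
\be
\dd s^2=\gamma_{ij}\dd x^i\dd x^j+\varrho^2(\dd\phi+\mathcal A)^2,\qquad \mathbf B=\mathbf B_\perp+\psi\,(\dd\phi+\mathcal A),
\ee
where $x^i=(t,x,\theta)$, and $\mathcal A$ and $\mathbf B_\perp$ are one-forms in these three coordinates. The ordinary Maxwell potential is decomposed in the same way, with azimuthal component $\psi_m$. The axial perturbations are $\mathcal A$, $\psi$ and $\psi_m$. They are odd under $\phi\to-\phi$ and decouple from the other fields, which keep their background values. In particular, $\varrho=r\sin\theta$.

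Let $\mathcal G=\dd\mathcal A$. The Ricci scalar contains the term $-\varrho^2\mathcal G^2/4$, and
\be
\mathbf F=\dd\mathbf B_\perp+\psi\,\mathcal G+\dd\psi\wedge(\dd\phi+\mathcal A),\qquad B^2=B_\perp^2+\frac{\psi^2}{\varrho^2}.
\ee
The quadratic Lagrangian, with measure $\sqrt{-\gamma}\,\dd^3x$, is therefore
\be
L=-\frac{\varrho^3}{8}\mathcal G_{ij}\mathcal G^{ij}-\frac\varrho2\,\mathcal G_{ij}\left(\psi F^{ij}+\psi_mF_m^{ij}\right)
-\frac{|\dd\psi|^2+|\dd\psi_m|^2}{2\varrho}+\frac{\Vz\,\psi^2}{2\zeta\varrho},
\ee
where $F^{ij}$ and $F_m^{ij}$ are the background field strengths. Their three-dimensional duals are $Er\,\dd\theta$ and $E_mr\,\dd\theta$. The ratio $\Vz/\zeta$ is zero outside the layer.

We impose $\dd\mathcal G=0$ with a multiplier $\chi$, the twist potential \cite{Geroch}, and eliminate $\mathcal G$. The first two terms of $L$ become
\be
-\varrho^{-3}\left|\dd\chi-\varrho\,r\,(E\psi+E_m\psi_m)\,\dd\theta\right|^2 .
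\ee
For the multipole $\ell$, with Legendre polynomial $P_\ell(\cos\theta)$, the angular dependence is
\be
\psi,\ \psi_m\propto\sin\theta\,\partial_\theta P_\ell,\qquad
\chi\propto\sin^3\theta\;\partial_\theta\!\left(\frac{\partial_\theta P_\ell}{\sin\theta}\right).
\ee
The $\theta$ derivative of the last function is $-\Lambda\sin^2\theta\,\partial_\theta P_\ell$, with $\Lambda=(\ell-1)(\ell+2)$. We integrate over $\theta$ and keep the same letters for the radial amplitudes. Up to a positive factor, the conserved energy is
\begin{multline}\label{axial}
H_\ell=\int_{-\infty}^\infty\dd x\,\Bigg\{\frac1N\left[\frac{\Lambda\dot\chi^2}{r^2}+\frac{\dot\psi^2+\dot\psi_m^2}{2}\right]
+N\Bigg[\frac{\Lambda\chi'^2}{r^2}+\left(\frac{\Lambda\chi}{r^2}+E\psi+E_m\psi_m\right)^2\\
+\frac{\psi'^2+\psi_m'^2}{2}+\frac{\ell(\ell+1)}{2r^2}\left(\psi^2+\psi_m^2\right)-\frac{\Vz}{2\zeta}\,\psi^2\Bigg]\Bigg\}.
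\end{multline}
For $\ell=1$ the twist potential carries only a constant angular momentum, which we hold at zero. Equation~\eqref{axial} then applies with $\Lambda=0$.

Only the last term of $H_\ell$ is negative. By Eq.~\eqref{limits}, $r^2\Vz/\zeta\leqslant1$ for small $\delta$, whereas $\ell(\ell+1)\geqslant2$. Hence $H_\ell$ is positive definite for all $\ell\geqslant1$ at once. Every axial perturbation of finite energy stays bounded in the energy norm.

\section{Coupling the vector field to matter}\label{sec:couple}

\subsection{Action}

We now turn to matter with nonzero trace, which feels the conformal factor in Eq.~\eqref{action}. Let $T^{\mu\nu}$ be its energy-momentum tensor, defined by varying $g_{\mu\nu}$ at fixed $\Omega$, and let $T$ be its trace. The full variation of $\mathcal S_m$ is
\be
\int\dd^4x\sqrt{-g}\,\left(\tfrac12T^{\mu\nu}\Delta g_{\mu\nu}+T\,\Delta\ln\Omega\right).
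\ee
The coupling thus replaces $\partial V/\partial B^2$ by $\partial V/\partial B^2-T\,\partial\ln\Omega/\partial B^2$ in both of Eqs.~\eqref{fieldeq}. The matter obeys $\nabla_\mu T^\mu{}_\nu=T\,\nabla_\nu\ln\Omega$.

In place of the Maxwell field, we take an anisotropic fluid with
\be\label{eos}
\tau_m=p_m=w\rho_m,\qquad 0<w<1,\qquad T=-(1-w)\rho_m .
\ee
For $\rho_m>0$ it satisfies
\be
\rho_m-\tau_m>0,\qquad \rho_m+p_m>0,\qquad \rho_m-\tau_m+2p_m>0,\qquad \rho_m>|\tau_m|=|p_m| .
\ee
The null, weak, strong and dominant energy conditions all hold strictly, in either conformal frame. The conservation law reads
\be
-w\rho_m'+(1-w)a\rho_m-4wh\rho_m=-(1-w)\rho_m(\ln\Omega)' .
\ee
With $r_0=N(0)=1$, it integrates to
\be\label{rhom}
\rho_m=\frac{\mathcal R}{r^4},\qquad \mathcal R=\rho_m(0)\left(\frac{N\Omega}{\Omega|_{x=0}}\right)^{(1-w)/w}.
\ee

Equations~\eqref{e2}--\eqref{e5} change as follows. We set $W=E^2/2$ and replace $\Vz$ by $\Vz+S/r^4$, where $S=(1-w)\mathcal R\,\partial_\zeta\ln\Omega$. We also add $-(1-w)\rho_m/2$, $(1+w)\rho_m/2$ and $w\rho_m$ to the right-hand sides of Eqs.~\eqref{e3}, \eqref{e4} and \eqref{e5}, respectively.

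\subsection{Wormhole solutions}

We keep the data \eqref{data}, with the condition on $E_m$ replaced by $w\rho_m(0)=(1-\kappa)\tau_0$. The constraint is again satisfied. Fix any $\Omega$ and a small $\delta$, and consider either of two limits:
\begin{itemize}
\item[(a)] $w\to1$, at fixed $\kappa<1$ obeying Eq.~\eqref{omega0};
\item[(b)] $\kappa\to1$, at any fixed $w\in(0,1)$, provided $\zeta_s^2>2$.
\end{itemize}
In both limits the equations and data converge to those of a wormhole of Sec.~\ref{sec:solutions}. Choose a compact interval of $x$ containing the closed layer in its interior. Near either limit, the solution exists on this interval and is close to that wormhole. In particular $r''(0)>0$, and $r'$ has no other zero there.

To reach infinity we use $\eta=1/r$, together with $\Gamma=r'$, $\alpha=r^2a$ and $q=r^2E$. Where $|\zeta|<\zeta_s$, the equations become
\begin{gather}
\Gamma\frac{\dd\zeta}{\dd\eta}=\alpha\zeta-q,\qquad
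\Gamma\frac{\dd N}{\dd\eta}=-\alpha N,\qquad
\Gamma\frac{\dd q}{\dd\eta}=S,\nonumber\\
\Gamma\frac{\dd\alpha}{\dd\eta}=\alpha^2-\frac{q^2}{2}+\frac{\zeta S-(1+w)\mathcal R}{2},\qquad
\Gamma\frac{\dd\Gamma}{\dd\eta}=-\alpha\Gamma-\frac\eta2\left[\zeta S-(1-w)\mathcal R\right].\label{compact}
\end{gather}
Here $\mathcal R$ and $S$ are smooth functions of $N$ and $\zeta$, so the system is regular at $\eta=0$. In each end, the limiting solution is smooth on a closed interval $[0,\eta_1]$, with $\Gamma\neq0$, $N>0$ and $|\zeta|<\zeta_s$. By continuous dependence, all nearby solutions extend to $\eta=0$ with the same properties. The constraint takes the form
\be
\Gamma^2=1-2\alpha\eta\Gamma-\eta^2\left(\tfrac12q^2+w\mathcal R\right),
\ee
so both ends are asymptotically flat.

Hence, for every $\Omega$, all parameters sufficiently close to limit (a) or (b) give complete wormholes. By Eq.~\eqref{rhom}, the matter density is positive everywhere and decays as $r^{-4}$. The matter therefore has finite mass and strictly obeys all the energy conditions. In case (a) with small $\kappa$, it supplies almost all of the tension at the throat. How close to the limit one must be depends on $\Omega$ and $\delta$.

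The coupled equations of Ref.~\cite{GBCL}, with $\Omega=e^{-\sigma B^2}$, differ from ours in two respects. The coupling has the opposite sign in the vector equation, and it does not appear explicitly in the Einstein equations. Our conclusion also holds for that system. There Eq.~\eqref{e2} acquires the term $-2\sigma T\zeta$, the terms $\zeta S$ are absent from Eqs.~\eqref{compact}, and the Bianchi identity replaces Eq.~\eqref{rhom} by
\be
\Gamma\,\frac{\dd\ln\mathcal R}{\dd\eta}=-\frac{1-w}{w}\,(\alpha-2\sigma\zeta q).
\ee
This is again regular at $\eta=0$ and keeps $\rho_m$ positive, so the same argument applies for every $\sigma$.

\section{Conclusions}\label{sec:conclusions}

We have shown that every threshold potential supports complete, asymptotically flat wormholes of any radius, with positive masses and positive energy density. For $\zeta_s^2>2$ the vector field does this alone, and for any threshold an ordinary Maxwell field is sufficient company. Although the ghost identified in Ref.~\cite{GBCL} is present, these solutions are linearly stable in the spherical sector and in every axial multipole. The proofs bound the time evolution by conserved positive energies and use no numerical input. We have also shown that a conformal coupling, whatever its form, does not force matter to violate any energy condition.

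These results have limits. The potentials vanish identically below the threshold, and we make no claim about the stability of the solutions of Ref.~\cite{GBCL}, or of the anisotropic fluids of Sec.~\ref{sec:couple}. Our analysis is classical and linear. Most importantly, polar perturbations with $\ell\geqslant1$ are not covered. In that sector the negative-energy sound waves of the layer couple to outgoing radiation, which may well make them grow. Since the layer can be made arbitrarily dilute, any such growth may be slow. Deciding this is the natural next problem.

\end{document}
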